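\documentclass[10pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\sO}{\mathcal O}
\newcommand{\sL}{\mathcal L}
\newcommand{\sN}{\mathcal N}
\newcommand{\sC}{\mathcal C}
\newcommand{\fp}{\mathfrak p}
\newcommand{\dd}{\mathbf d}
\newcommand{\KMW}{K^{\rm MW}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\cor}{cor}
\DeclareMathOperator{\trdeg}{trdeg}
\newcommand{\step}[1]{\smallskip\noindent\underline{Step #1}:}

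\begin{document}

\title[A short proof of local acyclicity]{A short proof of local acyclicity for Milnor-Witt cycle modules over an excellent DVR}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{14C17; 14C35}
\keywords{Cycle modules; Milnor-Witt K-theory; Gersten complex}

\begin{abstract}
Balwe, Hogadi and Pawar proved that the Gersten complex of a Milnor-Witt cycle module over an excellent DVR is exact in positive degrees on essentially smooth semi-local schemes, provided the module satisfies an axiom R5. Their argument rests on the presentation lemma of Gillet and Levine, on Zariski's main theorem, and on a lemma of Saito and Sato. We give a short proof from the axioms which uses none of the three. Its only geometric construction is a complete intersection through the diagonal, found by prime avoidance. The proof also shows that R5 is needed only in degree one, and only at the generic points of the special fiber.
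\end{abstract}

\maketitle

\section{Introduction}

The cycle modules of Rost \cite{Rost}, and their Milnor-Witt analogues (MW-cycle modules) due to Feld \cite{Feld}, come with Gersten complexes. Over a perfect field, these are exact in positive degrees on essentially smooth semi-local schemes. Balwe, Hogadi and Pawar \cite{BHP} carried the definition over to a regular excellent base and observed that exactness can then fail, already on the spectrum of a DVR. They recovered it under an axiom R5, which asks that the residues at finitely many horizontal valuations can be prescribed freely (see Definition \ref{R5}). This note gives a short proof of their result \cite[Theorem 1.1]{BHP}.

\begin{theorem}[Local acyclicity]\label{main}
Let $M$ be a MW-cycle module satisfying R5 over the spectrum $S$ of an excellent DVR. For every essentially smooth semi-local $S$-scheme $X$ and every graded line bundle $\sL$ on $X$, the complex $C^\bullet(X,M,\sL)$ is exact in degrees $\geq 1$, and
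$$H^i_{Nis}(X,M(X,\sL))=0\quad\text{for all } i>0.$$
\end{theorem}

\noindent The proof in \cite{BHP}, modeled on that of L\"uders for Milnor K-theory \cite[Theorem 3.1]{Lueders}, has three geometric inputs. The presentation lemma \cite[Lemma 1]{GL} fibers a model of $X$ in curves over an affine space, with a given flat divisor quasi-finite over that space. Zariski's main theorem completes the resulting correspondence to a finite one. This reaches only cycles with flat support, so \cite[Lemma 7.2]{SS} is combined with R5, in every codimension, to move the other cycles off the special fiber.

We replace all three by a dimension count. Let $X$ have relative dimension $n$, and let $\overline Y$ be a projective closure of the support of a cycle. Unless the support contains a generic point of a fiber of $X\to S$, the fibers of $\overline Y\times_SX\to X$ have dimension less than $n$. The diagonal, on the other hand, has $n$ independent conormal directions. So $n-1$ hypersurfaces through the diagonal cut out a finite $X$-scheme $Z$, and the remaining direction supplies an equation $t$ for the diagonal in $Z$. The hypersurfaces come from prime avoidance and $t$ comes from the Chinese remainder theorem. The cycle is then the boundary of one explicit chain. Finite or imperfect residue fields, non-flat supports and several closed points need no separate treatment. The result is the following statement, in which R5 is not assumed.

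\begin{theorem}\label{sharp}
Let $M$ be any MW-cycle module over $S$, and let $X$, $\sL$ be as in Theorem \ref{main} with $X$ connected. Let $\xi$ be the generic point of $X$, and $\xi_1,\dots,\xi_r$ the generic points of its special fiber. Then $A^i(X,M,\sL)=0$ for $i\geq 2$, and $A^1(X,M,\sL)$ injects into the cokernel of the residue map
\begin{equation}\label{residues}
M(\xi,\sL)\longrightarrow\bigoplus_{k=1}^r M(\xi_k,\sL).
\end{equation}
\end{theorem}

\noindent Thus R5 is needed only for the maps \eqref{residues}. That much is also necessary, since \eqref{residues} is the Gersten complex of the semi-localization of $X$ at the $\xi_k$.

\begin{remark}
Several ideas below are borrowed. Passing to a finite $X$-scheme in which the support is a principal divisor with a smooth retraction is Quillen's method \cite[\S 7]{Quillen}. The chain $[t]q^*\alpha$ and Lemma \ref{basic} follow Rost \cite[\S\S 4, 6]{Rost}. Making $t$ equal to $1$ on the bad locus is taken from \cite{Geisser,Lueders,BHP}. Unconditional exactness in degrees $\geq2$ has known counterparts for K-theory \cite{GL} and for other cohomology theories \cite{Panin,DKO}. Cutting a compactified family by hypersurfaces through the diagonal is a familiar device in the theory of framed correspondences, and it occurs, with Bertini's theorem, in \cite[\S 4]{PG}. The contribution of this note is to cut $\overline Y\times_SX$ itself, asking for nothing but finiteness away from the diagonal. This is what makes prime avoidance sufficient.
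\end{remark}

\section{Preliminaries on cycle modules over a DVR}

From now on $S=\Spec R$ for an excellent DVR $R$. Schemes and fields are essentially of finite type over $S$, so normalizations are finite. A valuation means the valuation at a codimension one point of such a normal scheme. A morphism is \emph{essentially smooth} if it is locally a localization of a smooth morphism. So the scheme $X$ of Theorem \ref{main} is the spectrum of a semi-local localization of a smooth $R$-algebra (see also Remark \ref{limits}). Nothing in this section is new.

A MW-cycle module $M$ over $S$ \cite[\S 2]{BHP} assigns an abelian group $M(F,\sL)$ to each field $F$ with a graded line $\sL$. These groups carry restrictions $\res$, transfers $\cor$ for finite extensions, an action of $\KMW$, and residues $\partial_v$. Restrictions and transfers, written $\phi_*$ and $\phi^*$ in \cite{BHP}, are functorial. We use the following relations, with their labels from \cite{BHP}. The twists are described in the Appendix.

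\begin{itemize}
\item[\bf R1c] If $E'/E$ is finite, $F/E$ is separable and $E'\otimes_EF=\prod F_k$, then
$$\res_{F/E}\cor_{E'/E}=\sum\nolimits_k\cor_{F_k/F}\res_{F_k/E'}.$$
\item[\bf R2b] $\cor_{F/E}$ is linear over $\KMW(E)$.
\item[\bf R3a] If $w$ extends $v$ with ramification index $1$, then $\partial_w\res=\res\partial_v$.
\item[\bf R3b] $\partial_v\cor=\sum_{w|v}\cor\partial_w$.
\item[\bf R3c] If a valuation $w$ of $F$ is trivial on $E$, then $\partial_w\res_{F/E}=0$.
\item[\bf R3d] For such a $w$ with uniformizer $\pi$, one has $\partial_w([-\pi]\res_{F/E}\rho)=\res_{\kappa(w)/E}\rho$.
\item[\bf R3e] $\partial_v([u]\rho)=-\langle-1\rangle[\bar u]\,\partial_v\rho$ for $u\in\sO_v^\times$, and $\partial_v$ commutes with $\eta$.
\item[\bf R4a] An automorphism $u$ of the line $\sL$ acts as $\langle u\rangle=1+\eta[u]$.
\end{itemize}

\begin{definition}
For a point $x$ with image $a\in S$, let $\delta(x)=\trdeg(\kappa(x)/\kappa(a))+\dim\overline{\{a\}}$. This is the dimension of the closure of $x$ in a proper model, and it drops by one under immediate specialization. Put $\Lambda_x=(\omega_{x/S},\delta(x))$ and $M(x,\sL)=M(\kappa(x),\Lambda_x\otimes\sL)$. The \emph{Gersten complex} of a scheme $T$ is
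$$C_j(T,\sL)=\bigoplus_{\delta(x)=j}M(x,\sL),\qquad d=(\partial^x_y),\qquad \partial^x_y=\sum_v\cor_{\kappa(v)/\kappa(y)}\partial_v,$$
where $v$ runs over the points above $y$ in the normalization of $\overline{\{x\}}$. The axioms (FD) and (C) say that $d$ is well defined and that $d\circ d=0$. If $X$ is essentially smooth of relative dimension $n$ over $S$, indexing by codimension gives $C^i(X,M,\sL)=C_{n+1-i}(X,\sL)$. Its cohomology is denoted by $A^i(X,M,\sL)$, and $M(X,\sL)$ is the sheaf $U\mapsto A^0(U,M,\sL)$.
\end{definition}

\begin{definition}[{\bf R5}]\label{R5}
A valuation $v$ of $F$ is \emph{horizontal} if $F$ and $\kappa(v)$ lie over different points of $S$. The module $M$ satisfies R5 if $M(F,\sL)\to\bigoplus_kM(\kappa(v_k),\sN_{v_k}^\vee\otimes\sL)$ is surjective for all distinct horizontal valuations $v_1,\dots,v_r$ of a field $F$ and every graded line bundle $\sL$ on $\bigcap_k\sO_{v_k}$.
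\end{definition}

\begin{notation}
The \emph{support} of a chain $\alpha$ is the finite set of points $x$ with $\alpha_x\neq0$. A chain on a subscheme or on a localization is regarded as a chain on the ambient scheme, by extension by zero. A \emph{sign} is one of $\pm1$, $\pm\langle-1\rangle$. Signs have square $1$, and they commute with $d$ by R3e and R2b. We write $\doteq$ for equality up to a sign that depends only on the degrees involved, and not on the point at which a formula is evaluated. K\"ahler differentials are written $\dd f$.
\end{notation}

\begin{definition}
\noindent\begin{enumerate}
\item For $p:Z\to X$ finite, $p_*:C_j(Z,p^*\sL)\to C_j(X,\sL)$ is given on $M(z,p^*\sL)$ by $\cor_{\kappa(z)/\kappa(p(z))}$.
\item For $q:W\to Y$ essentially smooth of relative dimension $e$, the map
$$q^*:C_j(Y,\sL)\to C_{j+e}(W,(\omega_{W/Y}^\vee,-e)\otimes q^*\sL)$$
restricts $\alpha_y$ to each generic point of the fiber $W_y$.
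\item If $t\in\sO(Z)$ vanishes at no point of the support of a chain $\gamma$ on $Z$, then $[t]\gamma$ is the chain with components $[t(u)]\gamma_u$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{basic}
In these three situations:
\begin{enumerate}
\item $d\,p_*=p_*d$;
\item $d\,q^*=q^*d$;
\item $(d([t]\gamma))_z\doteq[t(z)]\,(d\gamma)_z$ at every point $z$ with $t(z)\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $z\in Z$, $x=p(z)$, and let $x'$ be an immediate specialization of $x$. The normalization of $\overline{\{z\}}$ is finite over that of $\overline{\{x\}}$. Hence the valuations occurring in the maps $\partial^z_{z'}$ with $p(z')=x'$ are exactly the extensions of those occurring in $\partial^x_{x'}$. Sum R3b over the latter.

(2) We compare components at $z\in W$ for a given $\rho\in M(y,\sL)$. We may assume that $Y$ is integral with generic point $y$ and that $z$ has codimension one. If $q(z)=y$, both sides vanish, the left one by R3c. Otherwise, by flatness, $y'=q(z)$ has codimension one and $z$ is generic in its fiber. Let $\widetilde Y$ be the normalization of $Y$. By smoothness, $W\times_Y\widetilde Y$ is the normalization of $W$. Its points $w$ above $z$ and above a given $v\in\widetilde Y$ correspond to the factors of $\kappa(v)\otimes_{\kappa(y')}\kappa(z)$, and they have ramification index $1$ over $v$. So R3a and R1c give
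$$(dq^*\rho)_z=\sum_{v,w}\cor_{w/z}\partial_w\res\rho=\sum_{v,w}\cor_{w/z}\res_{w/v}\partial_v\rho=\res_{z/y'}\sum_v\cor_{v/y'}\partial_v\rho=(q^*d\rho)_z.$$

(3) At every valuation centered at $z$, the function $t$ is a unit with residue $t(z)$. Apply R3e and R2b.
\end{proof}

\section{Local acyclicity}

In this section we prove Theorem \ref{sharp} and the exactness in Theorem \ref{main}. All the geometry is in the following lemma.

\begin{lemma}\label{cut}
Let $V$ be a smooth affine $S$-scheme of relative dimension $n\geq1$, and let $X$ be a semi-local localization of $V$. Let $Y\subset V$ be the reduced closure of finitely many points, none of which is a generic point of a fiber of $V\to S$. Put $\Delta=Y\times_VX$. Then there are a closed immersion of $\Delta$ into a scheme $Z$, an open neighborhood $W\subset Z$ of $\Delta$, a function $t\in\sO(Z)$, and $S$-morphisms
$$Y\xleftarrow{\ q\ }W\subset Z\xrightarrow{\ p\ }X$$
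extending the two projections of $\Delta$, such that:
\begin{enumerate}
\item $p$ is finite;
\item $q$ is essentially smooth of relative dimension $1$, and $\Omega_{W/Y}$ has a generator $\theta$ which agrees with $\dd t$ along $\Delta$;
\item $t$ generates the ideal of $\Delta$ in $Z$, and $t=1$ on $Z-W$.
\end{enumerate}
\end{lemma}

\begin{proof}
\step{1} We set up the dimension count. Embed $V$ as a closed subscheme of $\A^N_S=\{T_0\neq0\}\subset\PP^N_S$, and let $\overline Y$ be the closure of $Y$ in $\PP^N_S$. Each irreducible component of $\overline Y$ either lies in the special fiber or is flat over $S$, so its nonempty fibers all have the same dimension. By the hypothesis on $Y$, this dimension is less than $n$. Put
$$P=\overline Y\times_SX\subset\PP^N_X,\qquad P^\circ=P\cap\{T_0\neq0\}=Y\times_SX.$$
The union $P_0$ of the fibers of $P$ over the finitely many closed points of $X$ then has dimension less than $n$.

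We identify $\Delta$ with the intersection of $P$ and the graph of $X\to\PP^N_S$. It is closed in $P$, lies in $P^\circ$, and meets $P_0$ in a finite set. Now $P^\circ$ is a localization of the smooth $Y$-scheme $Y\times_SV$, and $\Delta$ is the preimage of the diagonal section. So $f\mapsto\dd f$ identifies the conormal module of $\Delta$ in $P$ with $\Omega_{P^\circ/Y}|_\Delta$. This module is free of rank $n$, because $\Delta$ is semi-local. Let $I\subset\sO(X)[T_0,\dots,T_N]$ be the homogeneous ideal of $\Delta$. Choose forms $F_1,\dots,F_n\in I$ such that the functions $f_i=F_i/T_0^{\deg F_i}$ on $P^\circ$ give a basis of the conormal module. This basis does not change if we multiply $F_i$ by a power of $T_0$, or add to it a form of the same degree from $I^2$.

\step{2} We construct $Z$ by prime avoidance, in the following form.
\begin{itemize}
\item[$(\star)$] Let $\fp_1,\dots,\fp_r$ be pairwise incomparable primes in $\PP^N_X$, none containing the homogeneous ideal $\mathfrak a$. Then there are forms $G_1,\dots,G_r\in\mathfrak a$ of a common, arbitrarily large degree with $G_j\in\fp_k$ exactly when $k\neq j$.
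\end{itemize}
To get $G_j$, multiply a form of positive degree in $\mathfrak a-\fp_j$ by a form in $\fp_k-\fp_j$ for each $k\neq j$, and take a suitable power.

We modify $F_1,\dots,F_{n-1}$ in turn so that $P_i=P_0\cap\{F_1=\dots=F_i=0\}$ has dimension less than $n-i$. Suppose this holds for $P_{i-1}$, and let $\fp_1,\dots,\fp_r$ be the generic points of its irreducible components of positive dimension. None contains $I^2$, as $\Delta\cap P_0$ is finite. Apply $(\star)$ with $\mathfrak a=I^2$, and multiply $F_i$ by a power of $T_0$ so that it has the degree of the $G_j$. Then add to $F_i$ those $G_j$ for which $F_i\in\fp_j$. The new $F_i$ lies in no $\fp_j$, so $\dim P_i<n-i$.

Let $Z$ be the closed subscheme $\{F_1=\dots=F_{n-1}=0\}$ of $P$, and let $p:Z\to X$ be the projection. The union $P_{n-1}$ of the closed fibers of $p$ is a finite set. By $(\star)$, some form $\sum G_j$ vanishes at none of its points, and hence nowhere on $Z$, since $p$ is proper. Thus $p$ is affine and proper, which proves (1).

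Let $W\subset Z\cap P^\circ$ be the open subset where $\dd f_1,\dots,\dd f_n$ is a basis of $\Omega_{P^\circ/Y}$. It contains $\Delta$. By the Jacobian criterion, the projection $q:W\to Y$ is essentially smooth of relative dimension $1$, and $\theta=\dd f_n$ generates $\Omega_{W/Y}$.

\step{3} We construct $t$. By (1), $Z$ is affine and semi-local. Let $J\subset\sO(Z)$ be the ideal of $\Delta$. The conormal module $J/J^2$ is generated by the class of $f_n$. Let $D$ be the union of $Z-W$ and the closed points of $Z$ outside $\Delta$. It is closed and disjoint from $\Delta$. By the Chinese remainder theorem, there is $t\in J$ which has the class of $f_n$ in $J/J^2$ and equals $1$ on $D$. In particular $\dd t=\theta$ along $\Delta$. Finally, $(t)=J$ can be checked at the closed points of $Z$. At those in $\Delta$ it follows from Nakayama's lemma, and at the others both ideals are the unit ideal.
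\end{proof}

\begin{proposition}\label{efface}
Let $M$ be a MW-cycle module over $S$, and let $X$ be a connected, essentially smooth, semi-local $S$-scheme. A cycle $\alpha\in C_j(X,\sL)$ whose support contains no generic point of a fiber of $X\to S$ is a boundary.
\end{proposition}

\begin{proof}
As $X$ is semi-local and connected, we may take $\sL=(\sO,m)$, which is pulled back from $S$. Write $X$ as a localization of a smooth affine $S$-scheme $V$ of relative dimension $n$. We may assume $\alpha\neq0$, which forces $n\geq1$. The boundary of $\alpha$ on $V$ has finite support outside $X$, so after shrinking $V$ we may assume that it is zero. Then $\alpha$ is a cycle on the closure $Y\subset V$ of its support, and this support lies in $\Delta=Y\times_VX$.

Take $Z,W,p,q,t,\theta$ from Lemma \ref{cut}. If $z\in\Delta$ and $y=q(z)$, then $z$ is a rational point of the essentially smooth curve $W_y$ over $\kappa(y)$, and it is cut out by $t$. Hence $\sO_{W_y,z}$ is a DVR with uniformizer $t$ and residue field $\kappa(y)$. In particular, $t$ vanishes at no generic point of a fiber of $q$.

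Trivialize $\omega_{W/Y}$ by $\theta$ and regard $\gamma=q^*\alpha$ as an element of $C_{j+1}(Z,(\sO,m-1))$. Then $\beta=[t]\gamma\in C_{j+1}(Z,\sL)$ is defined. We claim that
\begin{equation}\label{claim}
d\beta\doteq\alpha,
\end{equation}
where $\alpha$ is viewed as a chain on $\Delta\subset Z$. Let $z\in Z$ with $\delta(z)=j$.

Suppose that $z\notin\Delta$. By Lemma \ref{basic}(3),
$$(d\beta)_z\doteq[t(z)]\,(d\gamma)_z.$$
If $z\in W$, the second factor is $(q^*d\alpha)_z=0$ by Lemma \ref{basic}(2). If $z\notin W$, the first factor is $[1]=0$.

Suppose that $z\in\Delta$, and put $y=q(z)$. If a point $u$ in the support of $\gamma$ specializes to $z$, then $q(u)$ specializes to $y$. Both $q(u)$ and $y$ have $\delta=j$, so $q(u)=y$. Thus the only point that contributes is the generic point $u$ of the DVR $\sO_{W_y,z}$. Let $w$ be its valuation, which is trivial on $\kappa(y)$. By R3d with $\pi=-t$,
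$$(d\beta)_z=\partial_w\big([t]\res_{\kappa(u)/\kappa(y)}\alpha_y\big)\doteq\alpha_y.$$
The twists match because $\theta=\dd t$ at $z$ (see \S\ref{canonical}). This proves \eqref{claim}.

Since $p$ restricts to the inclusion of $\Delta$ in $X$, Lemma \ref{basic}(1) gives $d(p_*\beta)=p_*d\beta=c\,\alpha$ for a sign $c$. Hence $\alpha=d(c\,p_*\beta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
The generic points of the fibers of $X\to S$ are $\xi$, of codimension $0$, and the $\xi_k$, of codimension $1$. So Proposition \ref{efface} applies to every cycle of codimension $i\geq2$. In codimension $1$, the assignment $\alpha\mapsto(\alpha_{\xi_k})_k$ maps $A^1(X,M,\sL)$ to the cokernel of \eqref{residues}. If the class of $\alpha$ is in the kernel, there is $\rho\in M(\xi,\sL)$ such that $\alpha-d\rho$ vanishes at every $\xi_k$. Then $\alpha-d\rho$ is a boundary by Proposition \ref{efface}, and so is $\alpha$.
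\end{proof}

\begin{proof}[Proof of the exactness in Theorem \ref{main}]
We may assume that $X$ is connected. The valuations at the $\xi_k$ are horizontal, so R5 makes \eqref{residues} surjective. Now apply Theorem \ref{sharp}.
\end{proof}

\section{Nisnevich cohomology}

The last assertion of Theorem \ref{main} follows from the exactness just proved and the next proposition, whose proof is standard.

\begin{proposition}
Suppose that $M$ satisfies R5. For every essentially smooth $S$-scheme $X$ and all $i\geq0$,
$$H^i_{Nis}(X,M(X,\sL))\cong A^i(X,M,\sL).$$
\end{proposition}

\begin{proof}
By Lemma \ref{basic}(2), $U\mapsto C^\bullet(U,M,\sL)$ is a complex $\sC^\bullet$ of presheaves on \'etale $X$-schemes of finite type. We have $\sC^i=\bigoplus_{x\in X^{(i)}}(\iota_x)_*M_x$, where $\iota_x:\Spec\kappa(x)\to X$ is the inclusion and $M_x$ sends an \'etale $\kappa(x)$-scheme to the sum of the groups $M(u,\sL)$ over its points. Every Nisnevich cover of an \'etale $\kappa(x)$-scheme splits. Hence $M_x$ is a sheaf with no higher cohomology and no higher direct images under $\iota_x$. On a noetherian scheme, cohomology commutes with direct sums, so each $\sC^i$ is an acyclic Nisnevich sheaf.

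The kernel of $\sC^0\to\sC^1$ is $M(X,\sL)$ by definition. The local rings of \'etale $X$-schemes are essentially smooth over $S$, so $\sC^\bullet$ is exact in positive degrees, even Zariski locally. It is therefore an acyclic resolution of $M(X,\sL)$.
\end{proof}

\begin{remark}\label{limits}
The term ``essentially smooth'' is sometimes used for limits of smooth affine schemes along \'etale transition maps, such as henselizations. The Gersten complex is then defined as a colimit. A semi-local scheme of this kind is the limit of the semi-localizations of the terms at the images of its closed points. So Theorem \ref{main} extends to it by passing to the colimit.
\end{remark}

\section{Appendix}

We record the conventions on twists, which follow \cite{BHP}.

\subsection{Graded line bundles}
A graded line bundle is a pair $(L,m)$ of a line bundle and an integer, and tensor products add the integers. By R4a, reordering graded lines changes a formula by a power of $\langle-1\rangle$ that depends only on their degrees. For a valuation $v$ we put $\sN_v=(\mathfrak m_v/\mathfrak m_v^2,1)$. The residue $\partial_v$ maps $M(F,\sL)$ to $M(\kappa(v),\sN_v^\vee\otimes\sL)$, for $\sL$ defined over $\sO_v$. In R3d, $\sN_w$ is trivialized by the uniformizer. Replacing $\pi$ by $-\pi$ in this trivialization costs a factor $\langle-1\rangle$.

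\subsection{Canonical sheaves}\label{canonical}
Local complete intersection morphisms have canonical sheaves $\omega$, with transitivity isomorphisms that are associative and compatible with flat base change (see \cite[\S 6.4]{Liu}). For a field or a DVR $\sO$ with generic point $x$, put $\Lambda_\sO=(\omega_{\sO/S},\delta(x))$. Transfers are twisted by $\Lambda$ on both sides. The maps $d$ and $q^*$ use, respectively, the transitivity isomorphisms
$$\Lambda_{\kappa(v)}\cong\sN_v^\vee\otimes\Lambda_{\sO_v},\qquad \Lambda_{\sO'}\cong\Lambda_\sO\otimes(\omega_{\sO'/\sO},e),$$
where $\sO\to\sO'$ is essentially smooth of relative dimension $e$. The first adds a factor on the left and the second on the right, so they commute. This is the identification used in Lemma \ref{basic}(2).

Let $\sO_w$ be the local ring of a rational point on a smooth curve over a field $E$, with uniformizer $t$. The two isomorphisms compose to
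$$\Lambda_E=\Lambda_{\kappa(w)}\cong\sN_w^\vee\otimes\Lambda_E\otimes(\Omega_{\sO_w/E}\otimes\kappa(w),1).$$
Up to reordering, this is induced by the conormal isomorphism $t\mapsto\dd t$. So trivializing $\Omega_{\sO_w/E}$ by a form which agrees with $\dd t$ at the point amounts to trivializing $\sN_w$ by $t$. This is the identification used in Proposition \ref{efface}.

\end{document}
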